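\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Orbifold points in the Prym loci of genus four]{Orbifold points on Teichm\"uller curves in all Prym loci of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

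\begin{abstract}
Torres-Teigell and Zachhuber counted the orbifold points on the Teichm\"uller curves $W_D(6)$, which are generated by genus $4$ Prym eigenforms with a single zero. We remove the hypothesis on the zeros. For every nonsquare discriminant we determine all orbifold points on all Teichm\"uller curves generated by genus $4$ Prym forms. They occur only in the strata $(6)$ and $(3,3)$ and are counted by class numbers. For square discriminants $D>4$ we give exact formulas, in every stratum, for the orbifold points without translation automorphisms.

The proof does not require a classification of the Teichm\"uller curves. It turns the lattice property into equations in torsion points of elliptic curves with complex multiplication, which we solve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A nonzero holomorphic differential $\omega$ turns a compact Riemann surface $X$ of genus $g$ into a \emph{flat surface}, and $\GL_2^+(\bR)$ acts on such pairs. If the stabiliser of $(X,\omega)$ is a lattice in $\SL_2(\bR)$, then $(X,\omega)$ is a \emph{Veech surface} and its orbit projects to a \emph{Teichm\"uller curve} in $\cM_g$. Consider the automorphisms $\alpha$ of $X$ with $\alpha^*\omega=\lambda\omega$. If the numbers $\lambda^2$ form a group of order $d>1$, then $(X,\bC\omega)$ is an \emph{orbifold point of order $d$} of this curve. An automorphism $\alpha\ne1$ with $\lambda=1$ is a \emph{translation automorphism}.

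In this paper a \emph{Prym form} is a flat surface of genus $4$ with an involution $\rho$ such that $X/\rho$ has genus $2$ and $\rho^*\omega=-\omega$. A Prym form which is Veech is an eigenform for real multiplication by a quadratic order $\cO_D$, and it is arithmetic exactly when $D$ is a square. McMullen \cite{McMa} showed that the eigenforms with a single zero sweep out Teichm\"uller curves $W_D(6)$. Their Euler characteristics are due to M\"oller \cite{Mo14}, and their cusps and components to Lanneau and Nguyen \cite{LN14,LN18}. Their orbifold points were counted by Torres-Teigell and Zachhuber \cite{TZ}, following the cases of genus $2$ \cite{Muk} and genus $3$ \cite{TZ3}.

Less is known about forms with several zeros. Eskin, McMullen, Mukamel and Wright \cite{EMMW} found infinitely many primitive Teichm\"uller curves in the stratum $(3,3)$. Two Prym loci of genus $3$ were shown to contain none, by computer-assisted analyses of cusps \cite{LM,BF}. Lanneau and M\"oller list the loci of genus $4$ as open, because of the large number of cylinder configurations. We determine the orbifold points in all of these loci.

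Write $h(-C)$ for the class number of $\cO_{-C}$. For a discriminant $D>4$ put
\begin{align*}
e_2(D)&=\begin{cases}0,&D\text{ odd},\\ h(-D)+h(-D/4),&D\equiv12\bmod 16,\\ h(-D),&\text{otherwise},\end{cases}\\
e_3(D)&=\begin{cases}\frac12h(-3D),&3\nmid D,\\ h(-D/3),&D\equiv3\bmod 9,\\ 0,&\text{otherwise},\end{cases}
\end{align*}
with the exception $e_3(12)=\frac12$.

\begin{theorem}\label{main}
Let $D$ be a nonsquare discriminant. The Teichm\"uller curves generated by Prym forms of discriminant $D$ have, taken together, exactly the following orbifold points.
\begin{itemize}
\item In the stratum $(6)$, those found in \cite{TZ}. For $D>12$ there are $e_2(D)$ of order $2$ and $e_3(D)$ of order $3$. For $D=5,8,12$ there are two, of orders $(3,5)$, $(2,3)$, $(2,6)$ respectively.
\item In the stratum $(3,3)$, there are $2e_3(D)$ points of order $3$ and, if $D=5$, one point of order $5$.
\item In every other stratum there are none.
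\end{itemize}
\end{theorem}

In particular, a non-arithmetic Prym Veech surface with at least three zeros has a free projective Veech group. In the first item only the closed form of $e_3(D)$ is new: in \cite{TZ} it is a representation number of a ternary quadratic form.

For square discriminants the answer is different. The \emph{torsion order} of an arithmetic Prym Veech surface is the least $n\geq1$ such that $n\int_{\rho P}^P\omega$ is an absolute period for every zero $P$. It is constant on each Teichm\"uller curve. Put $J(n)=n^2\prod_{\ell\mid n}(1-\ell^{-2})$, the product being over primes.

\begin{theorem}\label{square}
Let $D=f^2$ with $f\ge3$. The orbifold points given by Prym forms of discriminant $D$ with several zeros and without translation automorphisms are the following.
\begin{itemize}
\item In $(3,3)$, there are $2e_3(D)$ points of order $3$.
\item In $(4,1,1)$, there are $h(-3D)$ points of order $3$ if $3\mid f$, and $\frac12h(-3D)$ otherwise.
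\item In $(2,1^4)$, there are $3fJ(n)e_2(D)$ points of order $2$ for each torsion order $n\geq2$, and $3(f-2)e_2(D)$ for $n=1$.
\item In $(1^6)$, there are $(2fJ(n)-\delta_n)e_3(D)$ points of order $3$ for each torsion order $n$. Here $(\delta_1,\delta_3)$ is $(3,3)$ if $f\equiv1\bmod3$ and $(4,2)$ otherwise, and all other $\delta_n$ vanish.
\end{itemize}
\end{theorem}

A genus $2$ analogue of Theorem~\ref{square} was proved by Jeffreys and Matheus \cite{JM}.

Theorem~\ref{main} is assembled from Theorems~\ref{thm2}, \ref{thm3} and~\ref{thm5}. The families of curves that we have to consider were described in \cite{TZ}; see Table~\ref{table}. The main cases are the two families of dimension $2$, in the strata $(2,1^4)$ and $(1^6)$. They contain whole curves of eigenforms of a given discriminant, and we must show that for nonsquare $D$ none of these eigenforms is Veech.

\begin{table}[ht]
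\caption{The positive-dimensional families of Proposition~\ref{families} and their Veech surfaces of nonsquare discriminant $D>12$.}\label{table}
\begin{tabular}{ccccc}\toprule
family&order&stratum&dimension&Veech surfaces\\\midrule
(1)&$2$&$(6)$&$1$&$e_2(D)$\\
(1)&$2$&$(2,1^4)$&$2$&$0$\\
(2)&$3$&$(6)$&$1$&$e_3(D)$\\
(2)&$3$&$(3,3)$&$1$&$2e_3(D)$\\
(2)&$3$&$(1^6)$&$2$&$0$\\
(3)&$3$&$(4,1,1)$&$1$&$0$\\\bottomrule
\end{tabular}
\end{table}

Our tool is M\"oller's torsion condition \cite{Mo06b}. In \cite{McMb,LM} it is applied at the cusps, where it gives equations in roots of unity. We apply it, together with its first variation, at the orbifold point itself. For points of order $2$ this leads to the following statement.

\begin{theorem}\label{torsion}
Let $E$ be an elliptic curve with complex multiplication by an order in a field $k\ne\bQ(i)$. Then $\wp'(Q_1)^2+\wp'(Q_2)^2\ne0$ for all torsion points $Q_1,Q_2\in E\setminus E[2]$.
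\end{theorem}

We do not treat Teichm\"uller curves outside the Prym loci, nor arithmetic surfaces with translation automorphisms.

\section{The orbifold locus}

In this section we reduce the problem to four explicit families and derive a necessary condition for the lattice property. Throughout, $\zeta=e^{2\pi i/6}$.

\begin{prop}\label{families}
Let a Prym form $(X,\omega)$ without translation automorphisms be an orbifold point of order $d$, and let $\ell$ be a prime dividing $d$. Up to isomorphism and scaling, one of the following holds.
\begin{enumerate}
\item $\ell=2$, $X$ is given by $y_1^2=F(x)$, $y_2^2=F(-x)$ for a monic cubic $F$ with $F(x)F(-x)$ squarefree, and $\omega=\eta_1+i\eta_2$.
\item $\ell=3$, $X=X_c$ is given by $y_1^2=x^3+1$, $y_2^2=c^3x^3+1$ with $c^3\ne0,1$, and $\omega=\eta_2-\mu\eta_1$ with $\mu\in\bC^*$.
\item $\ell=3$, $X=\cZ_t$ is given by $y^6=x(x-1)^2(x-t)^4$ with $t\neq0,1$, and $\omega=dx/y$.
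\item $\ell=5$, $X$ is given by $y^{10}=x(x-1)^2$, and $\omega=\frac{y^jdx}{x(x-1)}$ with $j=1$ or $3$.
\end{enumerate}
Here $\eta_j=\pi_j^*(dx/y)$. In (1), the maps $\pi_1=(x,y_1)$ and $\pi_2=(-x,y_2)$ go to $E\colon y^2=F(x)$. In (2), the maps $\pi_1=(x,y_1)$ and $\pi_2=(cx,y_2)$ go to $E\colon y^2=x^3+1$. In both cases they identify the Prym variety with the polarised product $E\times E$.
\end{prop}

We first state the results that we use.

\subsection*{Prym eigenforms}
Let $\Omega X^-$ be the plane of $\rho$-anti-invariant holomorphic forms. Let $\cP\subset\Jac X$ be the Prym variety, which has a polarisation of type $(2,2)$. We call $\omega$ an \emph{eigenform of discriminant $D$} if the self-adjoint endomorphisms of $\cP$ preserving $\bC\omega$ form a ring isomorphic to $\cO_D$. These eigenforms form a closed $\GL_2^+(\bR)$-invariant set \cite{McMa}. We write $\omega'$ for a nonzero form in $\Omega X^-$ orthogonal to $\omega$; it spans the second eigenline.

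For a non-arithmetic Prym Veech surface, M\"oller's theorems \cite{Mo06a,Mo06b} state that $\omega$ is an eigenform of nonsquare discriminant and that
\begin{equation}\label{T}
P-\rho P\ \text{ is torsion in $\Jac X$ for every zero $P$ of $\omega$};
\end{equation}
see also \cite[\S\S2--3]{LM}. An eigenform of square discriminant is Veech if and only if its relative periods are rational combinations of absolute periods \cite{GJ}.

\subsection*{Complex multiplication}
Let $E=\bC/\Lambda$, where $\Lambda$ is a lattice in an imaginary quadratic field $k$, and let $\cO=\End E$. We use \cite[Theorem 5.4]{Shi} in the following form.

\smallskip\noindent\textbf{(CM)} For each finite idele $a$ of $k$ there are $\sigma\in\Aut(\bC/k)$ and an isomorphism $E^\sigma\cong\bC/a\Lambda$ under which $\sigma$ acts on torsion points as $a\colon k/\Lambda\to k/a\Lambda$. If $a\in\widehat\cO^\times$, then $a\Lambda=\Lambda$ and $\sigma$ raises roots of unity to the power $\Nm(a)$.

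\begin{proof}[Proof of Proposition~\ref{families}]
The automorphisms preserving $\bC\omega$ act faithfully on this line, so they form a cyclic group of order $2d$ containing $\rho$. Let $\alpha$ be an element of order $2\ell$. It induces an automorphism $\bar\alpha$ of order $\ell$ of the genus $2$ curve $X/\rho$, so $\ell\le5$.

If $\ell=2$, the fibres over the fixed points of $\bar\alpha$ are fixed pointwise by $\alpha^2=\rho$. So $\bar\alpha$ fixes exactly the two branch points, and $X/\alpha$ has signature $(1;4,4)$. If $\ell=3$ or $5$, then $\bar\alpha$ has four, respectively three, fixed points, among them the two branch points. The signature is then $(0;3,3,6,6)$ or $(0;5,10,10)$.

The curves with these actions, their eigenforms and their Prym varieties are listed in \cite[\S\S3--5]{TZ}. Two remarks shorten that list. In (1) and (3) there is a second eigenform in $\Omega X^-$, which is brought to the given shape by $y_2\mapsto-y_2$ or by relabelling the branch points. For $\ell=5$ there is a second curve, $y^{10}=x(x-1)^8$. It is hyperelliptic, and the product of $\rho$ with the hyperelliptic involution is a translation automorphism.
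\end{proof}

\subsection*{The first variation of the torsion condition}
For a meromorphic form $\theta$ and a holomorphic form $\eta$ put $(\theta,\eta)=\frac i2\int_X\theta\wedge\bar\eta$, taking principal values at the poles. By Stokes' theorem this vanishes if $\theta=dg$ or $\theta=d\log g$ for a meromorphic function $g$. For $\theta$ without residues it is the cohomological pairing. The next lemma is an instance of the Ahlfors--Rauch variational method.

\begin{lemma}\label{variation}
Let $(X,\omega)$ be a non-arithmetic Prym Veech surface and $\psi=\omega'/\omega$. Let $\xi$ be a $\rho$-anti-invariant form whose poles are simple and lie at zeros of $\omega$. If $\xi$ is orthogonal to $\Omega X^-$, then $(\psi\xi,\omega)=0$.
\end{lemma}

\begin{proof}
By \eqref{T}, some linear combination of forms $d\log g$ with $\operatorname{div}g=n(P-\rho P)$ has the same residues as $\xi$. The difference lies in $\Omega X^-$ and is orthogonal to it. So we may assume $\xi=d\log g$.

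Let $X_\epsilon$ be the complex structure in which $\omega_\epsilon=\omega+\epsilon\bar\omega$ is holomorphic. Condition \eqref{T} holds on every $X_\epsilon$, so $g$ extends to a continuous family $g_\epsilon$ with the same divisor. The function $\log(g_\epsilon/g)$ is single-valued away from the zeros of $\omega$. It is bounded, because the flat coordinates $w$ and $w+\epsilon\bar w$ centred at a zero have ratio close to $1$. Stokes' theorem gives $\int d\log(g_\epsilon/g)\wedge\omega'=0$. Writing $d\log g_\epsilon=u_\epsilon\omega_\epsilon$, this says
\[\epsilon\int_Xu_\epsilon\,\bar\omega\wedge\omega'=0.\]
Near a zero of order $m$ we have $|u_\epsilon\psi|\le C|w|^{-1-m/(m+1)}$, which is integrable for the flat area. Divide by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

\section{Points of order \texorpdfstring{$2$}{2}}

In this section we show that, for points of even order, the lattice property forces a single zero.

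\begin{theorem}\label{thm2}
A non-arithmetic Veech surface in family (1) lies in the stratum $(6)$.
\end{theorem}

We will deduce this from Theorem~\ref{torsion}. Let $E\colon y^2=F(x)$ be as in that theorem, with $F$ monic, and let $\cO=\End E$. Note that $j(E)\ne1728$.

\subsection*{Two-torsion points and valuations}
For a point $T=(e,0)$ of order $2$ choose $H=\sqrt{F'(e)}$ and put
\[p=p_T=(x-e)/H,\qquad w=p+p^{-1},\qquad A=F''(e)/2H.\]
We have $A\ne0$ because $j(E)\ne1728$. The addition law gives
\begin{equation}\label{add}
\begin{gathered}
y^2=H^3p^2(w+A),\qquad y(Q+T)=-\frac{y}{p^2},\\
p(2Q)=\frac{w^2-4}{4(w+A)}=\frac{H^3(p^2-1)^2}{4y^2},
\end{gathered}
\end{equation}
where functions without an argument are evaluated at $Q$.

Fix a valuation $v$ of $\overline\bQ$ with $v(2)=1$. As $j(E)$ is integral, we may choose coordinates coming from a model $Y^2+a_1xY+a_3Y=x^3+\cdots$ with good reduction, so that $2y=2Y+a_1x+a_3$. For $P\ne0$ put $\lambda(P)=\max(0,-v(x(P))/2)$. On the kernel of reduction this is the valuation of the formal parameter $z=-x/Y$, and elsewhere it is zero. In particular $\lambda$ vanishes on torsion points whose order is not a power of $2$. The quasi-parallelogram law for local heights \cite[Ch.~VI]{Sil} gives
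\begin{equation}\label{val}
\begin{aligned}
v(x(P)-x(P'))&=\lambda(P+P')+\lambda(P-P')-2\lambda(P)-2\lambda(P'),\\
v(2y(P))&=\lambda(2P)-4\lambda(P),\\
v(H)=-2\lambda(T),\quad v(p_T(P))&=2\lambda(P+T)-2\lambda(P).
\end{aligned}
\end{equation}
An endomorphism $\phi$ acts on the formal group by an integral power series $\phi z+\cdots$. So on the formal group the elements of the prime ideal $\mathfrak p=\{\phi\in\cO:v(\phi)>0\}$ strictly increase $\lambda$, and all other elements preserve it.

\begin{lemma}\label{balanced}
Suppose that the differences of the roots $e_1,e_2,e_3$ of $F$ all have the same valuation. Then $\cO/2\cO\cong\bF_4$, and $(e_1-e_3)/(e_1-e_2)$ reduces to a primitive cube root of unity.
\end{lemma}

\begin{proof}
The discriminant $16\prod_{j<l}(e_j-e_l)^2$ is a unit, so \eqref{val} gives $\lambda=\frac13$ at all three points of order $2$. Hence $\mathfrak p$ kills $E[2]$, and $\mathfrak p=2\cO$. An element $\phi$ generating $\bF_4^\times$ permutes these three points cyclically, and $x(\phi T)/x(T)$ has the same reduction as $\phi^{-2}$. This gives the second claim.
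\end{proof}

\subsection*{A dominant term}
For certain fields a single term controls the series for $\wp'$.

\begin{lemma}\label{dominant}
Let $k=\bQ(\sqrt{-m})$ with $m\ge5$ squarefree and $m\equiv1\bmod4$. Let $Q$ and $Q'\in\cO Q$ be torsion points outside $E[2]$. If $y(Q')/y(Q)$ is a root of unity, then $Q'=\pm Q$.
\end{lemma}

\begin{proof}
Write $E=\bC/\Lambda$ and $Q=z+\Lambda$ with $z\in k$ and $\Lambda\subset k$. Let $M$ be the fractional ideal of $\cO_k=\bZ[\sqrt{-m}]$ generated by $z$ and $\Lambda$. For a prime $\ell$, the non-generators of the completion $M_\ell$ form at most two subgroups, and only one if $\ell=2$. None of them contains the coset $z+\Lambda_\ell$, so each meets it in a set of relative measure at most $1/\ell$. Therefore $z+\Lambda_\ell$ contains a generator of $M_\ell$. Applying (CM) to the inverse of the idele formed by these generators, we may assume $M=\cO_k$ and $z=1$.

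If $Q'\ne\pm Q$, the four cosets $\pm Q,\pm Q'$ are disjoint subsets of $\cO_k\setminus\{0\}$. Since $\wp'(Q)=-2\sum_{\gamma\in Q}\gamma^{-3}$ and $|\wp'(Q)|=|\wp'(Q')|$, we obtain
\[1\le\frac12\sum_{\gamma\in\cO_k\setminus\{0,\pm1\}}|\gamma|^{-3}
=\sum_{r\ge2}r^{-3}+\sum_{l\ge1}\sum_{r\in\bZ}(r^2+ml^2)^{-3/2}.\]
Comparison with an integral gives $\sum_{r\in\bZ}(r^2+b^2)^{-3/2}\le2b^{-2}+b^{-3}$. For $m\geq5$ the right-hand side is therefore less than $0.203+0.658+0.108<1$, a contradiction.
\end{proof}

\subsection*{The torsion equation}
Conjugating a torsion solution so that it moves by a point of order $2$ is a device familiar from equations in roots of unity \cite{BS}.

\begin{proof}[Proof of Theorem~\ref{torsion}]
Suppose $y(Q_2)=iy(Q_1)$, and let $n$ be the order of $(Q_1,Q_2)$. By (CM),
\begin{equation}\label{conj}
y(aQ_2)=\varepsilon(a)\,i\,y(aQ_1)\qquad\text{for all }a\in\widehat\cO^\times,
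\end{equation}
where $\varepsilon(a)=\pm1$ is congruent to $\Nm(a)$ modulo $4$. For every $T$ of order $2$ we also have
\begin{equation}\label{distinct}
p_T(Q_1)^2\ne p_T(Q_2)^2.
\end{equation}
Indeed, equal values of $p$ give $y(Q_1)^2=y(Q_2)^2$, and opposite values give $y(Q_1)^2+y(Q_2)^2=2H^3Ap^2\ne0$.

\medskip\noindent\emph{Step 1: $n$ is not divisible by $4$.}
Suppose that it is. The points $T_j=\frac n2Q_j\in E[2]$ are not both zero, and \eqref{conj} for a rational unit $a\equiv1+\frac n2\bmod n$ gives
\[y(Q_1+T_1)/y(Q_1)=y(Q_2+T_2)/y(Q_2).\]
By \eqref{add} and \eqref{distinct}, $T_1\ne T_2$. We note that
\begin{equation}\label{unit}
v(p_{T_j}(2Q_j))=0\qquad\text{if }T_j\ne0\text{ and }2Q_j\ne T_j.
\end{equation}
This follows from \eqref{val}: either $2Q_j$ and $2Q_j+T_j$ have orders which are not powers of $2$, or the second point is an odd multiple of the first.

Assume first that one $T_j$ vanishes, say $T_1=0$. For $T=T_2$ we get $p(Q_2)^2=-1$ and $p(2Q_2)=-1/A$. So $Q_2$ does not have order $4$, and $v(A)=0$ by \eqref{unit}. The roots of $p(p^2+Ap+1)$ then differ by units, and Lemma~\ref{balanced} gives $\cO T_2=E[2]$. Apply \eqref{conj} to all $a\in1+\frac n2\cO$, taken modulo $n$. These fix $Q_1$, so $y^2$ is constant on the eight distinct points $\pm Q_2+E[2]$. But $y^2$ has degree $6$.

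Now let $T_j=(e_j,0)$ for $j=1,2$. Rescale $x$ so that $e_1-e_2=1$, which affects the functions $p_T$ only by a sign. The constants attached to $T_1,T_2$ satisfy
\[H_1^2=e_1-e_3,\quad H_1^2+H_2^2=1,\quad A_1=\frac{1+H_1^2}{H_1},\quad A_2=-\frac{1+H_2^2}{H_2}.\]
Choose the signs of the $H_j$ so that $p_{T_1}(Q_1)=p_{T_2}(Q_2)$. The equation $y(Q_1)^2+y(Q_2)^2=0$ becomes
\[(H_1+H_2)\bigl((1-H_1H_2)w+2(H_1-H_2)\bigr)=0.\]
The first factor is nonzero because $j(E)\ne1728$. Solving for $w$ and using \eqref{add}, we find
\[p_{T_1}(2Q_1)=\frac{-H_1^3}{1-H_1^2H_2^2},\qquad p_{T_2}(2Q_2)=\frac{H_2^3}{1-H_1^2H_2^2}.\]
Both are nonzero, hence units by \eqref{unit}. Together with $H_1^2+H_2^2=1$, this forces $H_1$, $H_2$ and $1-H_1^2H_2^2=1-H_1^2+H_1^4$ to be units. This contradicts Lemma~\ref{balanced}.

\medskip
From now on we write $Q_j=R_j+T_j$, with $R_j\ne0$ of odd order and $T_j\in E[2]$. Put $\nu=v(a_1)$.

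\medskip\noindent\emph{Step 2: $T_1$ and $T_2$ are fixed by $\widehat\cO^\times$.}
By \eqref{val} the numbers $2y(Q_j)$ are units, so their difference has valuation $v(1-i)=\frac12$. Modulo $2$ this difference is $a_1(x(Q_1)-x(Q_2))$. Hence
\begin{equation}\label{half}
\nu+\lambda(Q_1+Q_2)+\lambda(Q_1-Q_2)=\tfrac12.
\end{equation}
In particular $\nu\le\frac12$. If $\nu>0$ then $a_3$ is a unit, by good reduction. The Newton polygon of $4F$ now shows that one point $T$ of order $2$ has $\lambda(T)=1-\nu$, while the other two, $T'$ and $T''$, have $\lambda=\nu/2$. If $\nu$ were $0$, the left side of \eqref{half} would be an integer. So $\nu>0$ and the reduction is supersingular.

Elements of $\cO\setminus\mathfrak p$ therefore fix $T$, and elements of $\mathfrak p$ kill $T$ and map $T'$ into $\{0,T\}$. This leaves four possible actions on $E[2]$. All four occur, since $\cO/2\cO$ acts faithfully. In particular some $a\in(\cO\otimes\bZ_2)^\times$ exchanges $T'$ and $T''$. It sends $Q_j$ to $Q_j+T$ if $T_j\in\{T',T''\}$ and fixes $Q_j$ otherwise.

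The last formula of \eqref{add}, with \eqref{val}, gives $v(p_T(Q_j)^2-1)=3(1-\nu)>1$. Hence $p_T(Q_j)^2\ne\pm1$ and $p_T(Q_1)^2\ne-p_T(Q_2)^2$. In view of \eqref{distinct}, relation \eqref{conj} can hold only if $a$ fixes both points. So $T_1,T_2\in\{0,T\}$.

\medskip\noindent\emph{Step 3: Lemma~\ref{dominant} applies to $k$.}
Now $\lambda(Q_1\pm Q_2)\in\{0,1-\nu\}$, so \eqref{half} gives $\nu=\frac12$. As $\cO/2\cO$ has a nonzero nilpotent element, $\cO=\bZ[\sqrt{-m}]$ for some $m$. By Step 2 and \eqref{conj}, all units of $\cO\otimes\bZ_2$ have norm $1$ modulo $4$. This excludes $m\equiv2,3\bmod4$.

If $4\mid m$, then $\phi=\sqrt{-m}$ lies in $\mathfrak p\setminus2\cO$, so $\phi T'=T$. Its reduction has inseparable degree at least $4$, so its power series $\phi z+c_2z^2+\cdots$ has $v(\phi)\geq1$ and $v(c_2)>0$. From $\lambda(T')=\frac14$ we get $\lambda(T)>\frac12$, a contradiction. Thus $m\equiv1\bmod4$. Its squarefree part is at least $5$, because $k\ne\bQ(i)$.

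\medskip\noindent\emph{Step 4: conclusion.}
Suppose $R_2\notin\cO R_1$. The torsion of $E$ is isomorphic to $k/\cO$, and all fractional ideals of a quadratic order are reflexive. So some $\phi\in\cO$ kills $R_1$ but not $R_2$. Let $\mathfrak q$ be a prime of $\cO$ at which $\phi R_2$ has a nonzero component. It is odd, so one of $1\pm\phi$ is a unit at $\mathfrak q$. Let $a$ be this unit at $\mathfrak q$ and $1$ elsewhere. Then $aQ_1=Q_1$, $aQ_2\ne Q_2$ and $\varepsilon(a)=1$. So $y(aQ_2)=y(Q_2)$, which contradicts Lemma~\ref{dominant}.

By symmetry $\cO R_1=\cO R_2$. Since $T_1,T_2\in\{0,T\}$, one of the $Q_j$ is an $\cO$-multiple of the other. Lemma~\ref{dominant} gives $Q_2=\pm Q_1$, which contradicts $y(Q_2)=iy(Q_1)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The endomorphism $\sqrt D$ of $E\times E$ has eigenforms $\eta_1\pm i\eta_2$, so its off-diagonal entries are $\pm\sqrt{-D}$. Thus $E$ has complex multiplication by $\bQ(\sqrt{-D})\ne\bQ(i)$.

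We have $\omega=(y_2-iy_1)\,dx/(y_1y_2)$. At a zero $P$ with $x(P)\ne\infty$ we get $y_2=iy_1\ne0$, and the points $\pi_j(P)$ are torsion by \eqref{T}. Theorem~\ref{torsion} excludes this. At the two points at infinity $y_2/y_1$ takes the values $i$ and $-i$, so only one of them is a zero.
\end{proof}

\section{Points of order \texorpdfstring{$3$}{3}}

In this section we treat families (2) and (3).

\begin{theorem}\label{thm3}
Let $D$ be a nonsquare discriminant. The Veech surfaces of discriminant $D$ with several zeros in families (2) and (3) all lie in the stratum $(3,3)$. Up to isomorphism and scaling there are $2e_3(D)$ of them.
\end{theorem}

\subsection*{The Hurricane family}
The curves $X_c$ form the Hurricane family of \cite{TZ}. The function $r=\eta_2/\eta_1=cy_1/y_2$ is the quotient map by $\alpha$, and the divisor of $\omega$ is the fibre $r=\mu$. The branch points of $r$ lie over $x=\infty$ and $x=0$. So $\omega$ lies in $(6)$ if $c=\mu^{-2}$, in $(3,3)$ if $c=\pm\mu$, and in $(1^6)$ otherwise.

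An isomorphism that respects $\alpha$ descends to the $x$-line, which is the hyperelliptic quotient of $X/\rho$, and fixes $0$ and $\infty$. Hence these isomorphisms identify the parameters exactly by the dihedral group $G$ of order $12$ generated by
\[(c,\mu)\mapsto(-\zeta c,\zeta\mu)\quad\text{and}\quad(c,\mu)\mapsto(1/c,1/\mu).\]
Whether $\omega$ is an eigenform of discriminant $D$ depends only on $\mu$. Let $S_D\subset\bQ(\zeta,\sqrt D)$ be the set of such $\mu$. The values with $\mu^6=1$ have discriminant $4$.

\begin{lemma}\label{count}
For every discriminant $D>4$ we have $|S_D|=12e_3(D)$.
\end{lemma}

\begin{proof}
As in \cite[\S4]{TZ}, $\sqrt D$ acts by a matrix $\bigl(\begin{smallmatrix}a&2b\\2\bar b&-a\end{smallmatrix}\bigr)$. This identifies $S_D$ with the set of primitive vectors $(a,b)\in\bZ\oplus\bZ[\zeta]$ with $a^2+4|b|^2=D$.

Let $\mathbf j^2=-1$ and $\mathbf jb=\bar b\mathbf j$. Then $R=\bZ[\zeta]\oplus\bZ[\zeta]\mathbf j$ is a maximal quaternion order of discriminant $3$, with class number one and $12$ units. The trace zero elements of $\bZ+2R$ form the lattice $\bZ\sqrt{-3}\oplus2\bZ[\zeta]\mathbf j$. Its primitive vectors of norm $C$ correspond to optimal embeddings of $\cO_{-C}$ in $R$. By Eichler's formula \cite[\S\S1, 12]{Gro} their number is
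\[\frac{12\,h(-C)}{|\cO_{-C}^\times|}\Bigl(1-\Bigl(\frac{-C}3\Bigr)\Bigr)\]
if $3$ does not divide the conductor, and zero otherwise.

The map $(a,b)\mapsto\sqrt{-3}(a+2b\mathbf j)$ is a bijection from all solutions of $a^2+4|b|^2=D$ to all vectors of norm $3D$. If $3\nmid D$, primitive vectors correspond to primitive vectors. If $3\mid D$, there are no primitive vectors of norm $3D$. In that case $(a,b)$ is primitive exactly when its image is $3$ times a primitive vector and $9\nmid D$. Take $C=3D$ and $C=D/3$ respectively.
\end{proof}

\begin{prop}\label{arab}
Every eigenform of family (2) in the stratum $(3,3)$ is Veech. For $D>4$ those of discriminant $D$ form $2e_3(D)$ orbits under $G$.
\end{prop}

\begin{proof}
These forms lie in the invariant locus attached in \cite{EMMW} to the quadrilateral $(1,1,2,8)$, and the first claim is due to these authors. We include a short argument. Consider the curves
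\[\Phi=z^3+(s^2-1)(a_0+a_1s^2)z+s(s^2-1)(b_0+b_1s^2)=0\]
with $\rho(s,z)=(-s,-z)$ and $\omega=(s^2-1)\,ds/\Phi_z$. The fibres over $s=\pm1$ are $3P$ and $3\rho P$, and their sum is the divisor of $\omega$. The pair $(X,\omega)$ determines $s$ and $z$ up to finitely many choices. So the closure $\cN$ of this family in the stratum is irreducible of dimension $4$. Our forms are those with $a_0=a_1=0$.

On $\cN$ we have $3P\sim3\rho P$. By Abel's theorem, each local branch of $\cN$ lies in a rational subspace of dimension $4$ in period coordinates, on which the anti-invariant absolute periods are coordinates. The branch is therefore open in this subspace, and $\cN$ is $\GL_2^+(\bR)$-invariant. Its eigenforms of discriminant $D$ form a closed invariant subset of dimension $2$. So their orbits are closed and they are Veech, as in \cite{McMa}.

Finally, $G$ acts freely on the $2|S_D|$ pairs $(\pm\mu,\mu)$ with $\mu\in S_D$, because $\mu^6\ne1$.
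\end{proof}

\subsection*{Eigenforms with six zeros}
Here the torsion condition leaves one candidate, which fails Lemma~\ref{variation}.

\begin{prop}\label{principal}
Family (2) contains no non-arithmetic Veech surface in $(1^6)$.
\end{prop}

\begin{proof}
On $E\colon y^2=x^3+1$ put $s=x/y$ and $u=x^3$. Let $P$ be a zero of $\omega$, let $Q_j=\pi_j(P)$, and write $x_j,u_j$ for the values at $Q_j$. The $Q_j$ are torsion points outside $E[2]$, and
\[s(Q_2)=\mu\,s(Q_1)\neq0,\qquad u_2=c^3u_1\ne u_1.\]
Since $\mu\in\bQ(\zeta,\sqrt D)$, (CM) gives $s(aQ_2)=\mu\,s(aQ_1)$ whenever $a\in\widehat\cO^\times$ has square norm. The addition law gives, for $T=(e,0)$,
\begin{equation}\label{sadd}
\frac{s(2Q)}{s(Q)}=2\,\frac{u-8/u-7}{u-8/u+20},\qquad s(Q+T)=-\frac{x^2e^{-1}+x-2e}{3y}.
\end{equation}
The coordinate $4^{-1/3}x$ belongs to a model with good supersingular reduction over $\bZ_2$, on which the points of order $2^m$ have $\lambda=4^{1-m}/3$. Therefore
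\begin{equation}\label{xval}
v(x_j)\ge\tfrac12,\quad\text{with equality only if $Q_j$ has order $4$.}
\end{equation}
Let $n$ be the order of $(Q_1,Q_2)$. Using $G$ and $\alpha$, we may exchange the $Q_j$ and apply automorphisms of $E$ to them separately.

\medskip\noindent\emph{Step 1: $4\mid n$.}
If $n$ is odd, take $a\equiv2\bmod n$. Then \eqref{sadd} gives $u_1u_2=-8$, contrary to \eqref{xval}.

If $n\equiv2\bmod4$, write $Q_j=R_j+T_j$ with $R_j\ne0$ of odd order. We may assume $T_2\ne0$ and $T_1\in\{0,T_2\}$. Let $a$ run through the cube roots of unity in $\cO\otimes\bZ_2$, so that $aT_2$ runs through the three points $(e,0)$. The functions $e^{-1},1,e$ on these points are linearly independent. If $T_1=0$, then $s(R_2+aT_2)$ would not depend on $a$, contrary to \eqref{sadd}. If $T_1=T_2$, comparing coefficients gives $x(R_1)=x(R_2)$ and so $u_1=u_2$.

\medskip\noindent\emph{Step 2: there is a single candidate.}
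Take $a\equiv1+\frac n2\bmod n$. We may assume $\frac n2Q_2=T=(-1,0)$ and $\frac n2Q_1\in\{0,T\}$. By \eqref{sadd},
\[s(Q+T)/s(Q)=(x-2/x-1)/3.\]
If $\frac n2Q_1=0$, this ratio is $1$ at $Q_2$, so $x_2=2\pm\sqrt6$. By \eqref{xval}, $Q_2$ has order $4$. But then $Q_2+T=-Q_2$ and the ratio is $-1$. Hence $\frac n2Q_1=T$ and $x_1x_2=-2$. By \eqref{xval}, both points have order $4$, so $2Q_j=T$. We may thus assume
\[x_1=-1+\sqrt3,\quad x_2=-1-\sqrt3,\quad c=-2-\sqrt3,\quad\mu^2=-1.\]

\medskip\noindent\emph{Step 3: the candidate is not Veech.}
We have $\omega'=\eta_2+\mu\eta_1$, and $\psi=\omega'/\omega$ is a coordinate on $X/\alpha$. Moreover
\[\phi:=\psi+\psi^{-1}=2\,\frac{r^2-1}{r^2+1}=-\sqrt3\;\pi_j^*\Bigl(2+\frac{3u_j}{u-u_j}\Bigr)\qquad(j=1,2).\]
On $E$, the sum of $1/(x-x_j)$ and its translate by $T$ is the constant $-1/(x_j+1)$. By partial fractions, $3u_j/(u-u_j)$ has mean value $-3x_j/(2x_j+2)$. So the means of $\phi$ on the two copies of $E$ are $\gamma_1=-\frac{3+\sqrt3}2$ and $\gamma_2=\frac{3-\sqrt3}2$. The form $\psi^2\omega=\phi\omega'-\omega$ has simple poles at the zeros of $\omega$, and its orthogonal projection to $\Omega X^-$ is
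\[\gamma_2\eta_2+\gamma_1\mu\eta_1-\omega=-\tfrac{\sqrt3}2\omega'+\tfrac12\omega.\]
Thus Lemma~\ref{variation} applies to $\xi=(\psi^2+\frac{\sqrt3}2\psi-\frac12)\omega$.

The branch points of order $6$ and $3$ have $\phi=-2\sqrt3$ and $\phi=\sqrt3$. They are the roots of $B_1=\psi^2+2\sqrt3\psi+1$ and $B_2=\psi^2-\sqrt3\psi+1$. Comparing divisors shows that $\omega=B_1^{-5/6}B_2^{-2/3}d\psi$ up to scale. Hence
\[(\psi^3+\sqrt3\psi^2-2\psi)\,\omega=d\bigl(B_1B_2\,\omega/d\psi\bigr)\]
is exact. Subtracting it from $\psi\xi$ and using $(\psi\omega,\omega)=0$, we get
\[(\psi\xi,\omega)=-\tfrac{\sqrt3}2(\psi^2\omega,\omega)=-\tfrac{\sqrt3}4(\omega,\omega)\ne0.\qedhere\]
\end{proof}

\subsection*{The family \texorpdfstring{$\cZ$}{Z}}
The forms of family (3) have a zero of order $4$ over $x=0$ and two simple zeros over $x=1$.

\begin{prop}\label{Z}
Family (3) contains no non-arithmetic Veech surface.
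\end{prop}

\begin{proof}
Suppose that $(\cZ_t,\omega)$ is one.

\medskip\noindent\emph{Step 1: a critical point.}
We have $\omega'=y\,dx/(x(x-1)(x-t))$, and $\sqrt x$ is an anti-invariant function on $\cZ_t$. For $\xi=d\log\frac{\sqrt x-1}{\sqrt x+1}$ we compute
\[\psi\xi=\frac{x-t}{x(x-1)}\,\omega=d\Bigl(\frac{(9t-3)x-6t}y\Bigr)+\frac{3t-1}2\,\omega+9t(t-1)\,\partial_t\omega.\]
So Lemma~\ref{variation} says that $t$ is a critical point of
\[U(t)=|t|^{1/9}\,|t-1|^{2/9}\,(\omega,\omega).\]

\medskip\noindent\emph{Step 2: uniformisation.}
The periods of $\omega$ solve the hypergeometric equation with parameters $(\frac16,\frac23;\frac56)$. Its exponent differences at $0,1,\infty$ are $\frac16,0,\frac12$, and its Wronskian is $t^{-5/6}(t-1)^{-1}$. For a suitable ratio $\tau$ of solutions, $t(\tau)$ is therefore a Hauptmodul of the triangle group $\Gamma_0(3)^+$, the extension of $\Gamma_0(3)$ by the Fricke involution. The invariant Hermitian form is unique up to scale, so $(\omega,\omega)$ is proportional to $|t|^{-5/6}|t-1|^{-1}|t'(\tau)|\Im\tau$.

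The modular form $t'(\tau)^{18}t^{-13}(t-1)^{-14}$ has weight $36$. It vanishes to order $12$ at the points of order $6$, to order $4$ at the cusp, and has no other zeros or poles. So it is a multiple of $g^4$, where $q=e^{2\pi i\tau}$ and
\[g=\vartheta^3q\prod_{m\geq1}(1-q^m)^6(1-q^{3m})^6,\qquad\vartheta=\sum_{b\in\bZ[\zeta]}q^{|b|^2}=1+6q+6q^3+6q^4+\cdots.\]
Thus $U^{9/2}$ is proportional to $|g|(\Im\tau)^{9/2}$, and Step 1 reads
\begin{equation}\label{crit}
L(\tau):=q\frac{d}{dq}\log g=\frac9{4\pi\Im\tau}.
\end{equation}

\medskip\noindent\emph{Step 3: Galois conjugation.}
The number $\tau$ is a projective coordinate of the line $\bC\omega$ in the $\alpha$-eigenspace $\langle\omega,\overline{\omega'}\rangle$ of $H^1$. This coordinate is defined over $\bQ(\zeta)$, because the fixed lines of the parabolic elements are. By real multiplication, $\bC\omega$ is defined over $\bQ(\zeta,\sqrt D)$ and is conjugate over $\bQ(\zeta)$ to its orthogonal line, which has coordinate $\bar\tau$. So $\tau+\bar\tau$ and $\tau\bar\tau$ are rational, and $\tau$ is a CM point.

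Let $E_2^*=E_2-3/(\pi\Im\tau)$ be the non-holomorphic Eisenstein series. Then \eqref{crit} says $L-\frac34E_2=-\frac34E_2^*$. The left side is a meromorphic modular form of weight $2$ for $\Gamma_0(3)$ with rational Fourier coefficients. For an endomorphism $\phi\notin\bZ$ of $\bC/(\bZ+\bZ\tau)$ one has the classical identity (cf.\ \cite[Appendix I]{Mas})
\[\sum_{0\ne P\in\ker\phi}\wp(P)=\phi(\phi-\bar\phi)\,\frac{\pi^2}3E_2^*(\tau).\]
So \eqref{crit} is preserved by Galois conjugation of CM points on $X_0(3)$. It is also preserved by $\Gamma_0(3)^+$ and by $\tau\mapsto-\bar\tau$.

The multiplier rings of $\bZ+3\tau\bZ$ and of its sublattice $3\bZ+3\tau\bZ$ are nested. Using the Fricke involution, assume that the first, $\cO_{-N}$, is contained in the second. By (CM) we may conjugate so that the first lattice is $\cO_{-N}$ itself. The sublattice is then an ideal of index $3$. Hence we may assume
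\[\tau=\frac{b+\sqrt{-N}}6,\qquad0\le b\le3,\qquad N\equiv-b^2\bmod12.\]
The pairs $(b,N)=(3,3)$ and $(0,12)$ are the rational points $t=0$ and $t=\infty$, which are excluded.

\medskip\noindent\emph{Step 4: an estimate.}
Now $N\ge8$, so $|q|=e^{-\pi\sqrt N/3}<0.052$. From
\[L=1-6\sum_{m\geq1}\sigma_1(m)(q^m+3q^{3m})+3q\frac{d}{dq}\log\vartheta\]
we get
\[\Bigl|L-1+6q-\frac{18q}{1+6q}\Bigr|\le30|q|^2,\]
as the remainders of the two series are less than $21|q|^2$ and $8|q|^2$. The right side of \eqref{crit} is $27/(2\pi\sqrt N)$.

If $b=1$ or $2$, then $\Im q=\frac{\sqrt3}2|q|$, and $\Im L\ge3|q|-30|q|^2>0$. If $(b,N)=(3,15)$, then $q<0$ and $L<1<27/(2\pi\sqrt{15})$. In the remaining cases $q$ is real and $N\ge24$. Then $|q|<0.006$ and $L>0.9>27/(2\pi\sqrt N)$. So \eqref{crit} fails in every case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Combine Propositions~\ref{arab}, \ref{principal} and~\ref{Z}. By Lemma~\ref{covers} below, the surfaces of Proposition~\ref{arab} have no translation automorphisms. So isomorphisms respect $\alpha$, and the $G$-orbits are the isomorphism classes.
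\end{proof}

\section{Points of order \texorpdfstring{$5$}{5}}

It remains to consider family (4) and the surfaces with translation automorphisms.

\begin{theorem}\label{thm5}
Exactly two orbifold points of order divisible by $5$ are given by Prym forms. One lies on $W_5(6)$. The other is $(y^2=x^{10}+1,\ dx/y)$, in the stratum $(3,3)$. Both have order $5$ and discriminant $5$.
\end{theorem}

\begin{lemma}\label{covers}
The only non-arithmetic Prym Veech surface which is an orbifold point and has a translation automorphism is $(y^2=x^{10}+1,\ dx/y)$. It has order $5$.
\end{lemma}

\begin{proof}
The quotient $Y$ by the translation group is a non-arithmetic Veech surface. So it has genus $2$, the group has order $2$ or $3$, and $\rho$ descends to the hyperelliptic involution of $Y$. In degree $3$, $\rho$ would fix a point over each of the six Weierstrass points. But $\rho$ has only two fixed points.

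So the group is generated by an involution $\beta$, and $X/\langle\beta,\rho\rangle$ has genus $0$. The genera of the three intermediate quotients add up to $4$, so $\beta\rho$ is hyperelliptic. We can write $X\colon y^2=B(x^2)$ with $\deg B=5$ and $\beta(x,y)=(-x,-y)$. Then $Y$ is $z^2=uB(u)$, and the cover is branched at the two points over $u=\infty$.

These two points are periodic, because the affine group normalises $\beta$. On a non-arithmetic Veech surface in the stratum $(2)$, only the Weierstrass points are periodic \cite{Mo06b}. So $Y$ lies in $(1,1)$. By \cite{McMb} it lies in the orbit of the regular decagon, whose Veech group is the triangle group $(5,\infty,\infty)$.

Hence $d=5$. An automorphism of order $5$ preserving $\bC\omega$ commutes with $\beta$ and $\beta\rho$, so it rotates the $u$-line about $0$ and $\infty$. Thus $B=u^5+1$ after scaling, and the only eigenform on $Y$ with two zeros is $du/z$. Conversely, this cover is branched only over the zeros of the decagon form, so it is Veech.
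\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Such a point is non-arithmetic. By Lemma~\ref{covers} and Proposition~\ref{families}, we need only consider family (4). The case $j=1$ is the point of $W_5(6)$ found in \cite{TZ}.

For $j=3$ the form $\omega=x^{-7/10}(x-1)^{-2/5}dx$ vanishes at the two points over $x=1$, and $\omega'$ is the form with $j=1$. With $\xi=d\log\frac{\sqrt x-1}{\sqrt x+1}$ we find
\[\psi\xi=\frac\omega{x-1}=-\frac14\,\omega-\frac52\,d\Bigl(\frac{y^3}{x-1}\Bigr).\]
So $(\psi\xi,\omega)\ne0$, and the surface is not Veech by Lemma~\ref{variation}. For the two surviving points, $\alpha+\alpha^{-1}$ generates the maximal order $\cO_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the stratum $(6)$, \cite[Theorem 1.1]{TZ} gives the stated list, with $|S_D|/12$ points of order $3$ for $D>12$. Lemma~\ref{count} evaluates this number. For the other strata apply Proposition~\ref{families}, Lemma~\ref{covers} and Theorems~\ref{thm2}, \ref{thm3} and~\ref{thm5}. The points of Theorem~\ref{thm3} have order exactly $3$, since their order is prime to $10$ and a genus $2$ curve has no automorphism of order $9$.
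\end{proof}

\section{Square discriminants}

In this section we prove Theorem~\ref{square}. Let $D=f^2$ with $f\ge3$. An arithmetic Veech group has rational traces, so only the orders $2$ and $3$ and the families (1)--(3) occur.

\begin{lemma}\label{notrans}
In families (1)--(3), an eigenform of discriminant $f^2$ with several zeros has no translation automorphism.
\end{lemma}

\begin{proof}
A translation automorphism of prime order $\ell$ can only fix zeros of order $-1$ modulo $\ell$. In $(2,1^4)$ and $(4,1,1)$ it would fix the multiple zero. So $\ell$ would be $3$, respectively $5$, and it could not act freely on the simple zeros.

In family (2), the translation group $N$ is normalised by $\rho$. No nontrivial element fixes $\Omega X^-$ pointwise, as it would fix $r$ and be a power of $\alpha$. If $|N|$ is even, $N$ has an odd number of involutions, so $\rho$ commutes with one of them, say $\beta$. Then $1+\beta$ is a self-adjoint endomorphism of $\cP$ with eigenvalues $2$ and $0$, and $f\mid2$. If $|N|>1$ is odd, $N$ acts freely and so has order $3$. The sum of its elements then shows that $f=3$. But $S_9$ is empty by Lemma~\ref{count}.
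\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
By Lemma~\ref{notrans}, we have to count the Veech surfaces in each family up to isomorphisms that respect $\alpha$. For $(3,3)$ this is Proposition~\ref{arab}.

\medskip\noindent\emph{The stratum $(4,1,1)$.}
The simple zeros satisfy $3P\sim3\rho P$, so all eigenforms of square discriminant are Veech. Half the intersection form makes $H_1(\cZ_t,\bZ)^-$ the unimodular Hermitian $\bZ[\zeta]$-lattice of signature $(1,1)$, which is unique up to isometry. Its projective unitary group contains the maximal Fuchsian group $\Gamma_0(3)^+$, so the two are equal. Distinct values of $t$ give distinct surfaces, since the four cone angles on $X/\alpha$ differ. The surfaces therefore correspond to the orbits of positive lines with trivial projective stabiliser.

A line has discriminant $f^2$ when it is spanned by a primitive vector $v_1$ of norm $f$. Its orthogonal complement is spanned by a vector $v_2$ of norm $-f$. The lattice is obtained by adjoining $(v_1+uv_2)/f$, where $u\in\bZ[\zeta]/f$ can be any element of norm $1$. The orbit determines $u$ up to the six units, which act freely because $f\ge3$.

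The group $(\bZ[\zeta]/f)^\times$ has order $3\varphi(f)h(-3f^2)$. Its image in $(\bZ/f)^\times$ under the norm has index $2$ if $3\mid f$ and index $1$ otherwise. This gives the count.

\medskip\noindent\emph{The stratum $(2,1^4)$.}
By \cite[\S3]{TZ}, the discriminant is $f^2$ exactly when $f$ is even and $E=\bC/\Lambda$ has endomorphism ring $\bZ[if/2]$. There are $e_2(D)$ such curves, and none has $j(E)=1728$. Fix one and let
\[C=\{y(Q_2)=iy(Q_1)\}\subset E\times E.\]
A point of $C$ with $y\ne0,\infty$ determines a surface of family (1) with a marked simple zero: translate $x$ so that $x(Q_1)+x(Q_2)=0$. The quadratic polynomial $F(x)+F(-x)$ then has the roots $x(Q_j)$, so $F(x)F(-x)$ is squarefree. Each surface in $(2,1^4)$ arises four times.

Since $E\times E\to\Jac X$ is injective, the period lattice of $\omega$ is $\Lambda'=\Lambda+i\Lambda$. The period $\int_{\rho P}^P\omega$ is $2\Pi$, where $\Pi=z_1+iz_2\colon C\to\bC/\Lambda'$. The curve $C$ is linearly equivalent to $3(E\times0)+3(0\times E)$, and $[\Lambda':\Lambda]=f/2$. So $\Pi$ has degree $3f$. Counted with multiplicity, there are thus $12fJ(n)$ points at which $2\Pi$ has order $n$.

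Where $y\ne0,\infty$, the map $\Pi$ can ramify only if $F'(x(Q_1))=F'(x(Q_2))$, which would force $j(E)=1728$. The other points of $C$ have $2\Pi=0$. Expanding $\wp'$, and using that $j(E)\neq1728$, gives their local degrees. These are $3$ at the three points $(T,T)$, $1$ at the six points $(T,T')$, and $7,1,1$ on the three branches through the origin. They add up to $24$. The count is therefore $3fJ(n)$ for $n\ge2$ and $(12f-24)/4$ for $n=1$.

\medskip\noindent\emph{The stratum $(1^6)$.}
The group $G$ acts freely on $S_D\subset\bQ(\zeta)$, with $e_3(D)$ orbits. Fix $\mu=m_1/m_2\in S_D$ with $m_1,m_2\in\bZ[\zeta]$ coprime, so that $f=|m_1|^2+|m_2|^2$. We argue as before with
\[C=\{s(Q_2)=\mu s(Q_1)\},\qquad\Pi=z_2-\mu z_1\colon C\to\bC/m_2^{-1}\Lambda.\]
Again $\Pi$ has degree $3f$. The points with $s\ne0,\infty$ correspond, six to one, to the surfaces in $(1^6)$. At these points $u_1\ne u_2$, because $\mu^6\ne1$. Since $ds/dz=(2-u)/(2u+2)$ for $dz=dx/y$, the map $\Pi$ is unramified there.

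The same formula gives the remaining local degrees. The nine points with $s=\infty$ have degree $1$ and the origin has degree $7$; all of these have $2\Pi=0$. The other points with $s=0$ are the nonzero elements of $E[\sqrt{-3}]^2\cong\bF_3^2$. The four on the axes have degree $1$, and the other four have degree $4$.

On $\bF_3^2$ the map $\Pi$ is the nonzero linear form $m_2z_2-m_1z_1$. Its kernel is an axis exactly when $\sqrt{-3}$ divides $m_1m_2$, that is, when $f\equiv1\bmod3$. So the multiplicities to be subtracted from $12fJ(n)$ for $n=1$ and $n=3$ are $(18,18)$ in that case, and $(24,12)$ otherwise. Dividing by $6$ completes the proof.
\end{proof}

\begin{thebibliography}{EMMW20}

\bibitem[BF22]{BF} J.~Boulanger and S.~Freedman, \emph{There are no primitive Teichm\"uller curves in $\operatorname{Prym}(2,2)$}, arXiv:2211.09737.

\bibitem[BS02]{BS} F.~Beukers and C.~J.~Smyth, \emph{Cyclotomic points on curves}, Number theory for the millennium I, A~K~Peters, 2002, 67--85.

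\bibitem[EMMW20]{EMMW} A.~Eskin, C.~T.~McMullen, R.~E.~Mukamel and A.~Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. \textbf{33} (2020), 1039--1086.

\bibitem[GJ00]{GJ} E.~Gutkin and C.~Judge, \emph{Affine mappings of translation surfaces: geometry and arithmetic}, Duke Math. J. \textbf{103} (2000), 191--213.

\bibitem[Gro87]{Gro} B.~H.~Gross, \emph{Heights and the special values of $L$-series}, Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, 1987, 115--187.

\bibitem[JM26]{JM} L.~Jeffreys and C.~Matheus, \emph{Euler characteristics of $\SL(2,\bZ)$-orbit graphs of origamis}, arXiv:2602.21984.

\bibitem[LM17]{LM} E.~Lanneau and M.~M\"oller, \emph{Non-existence and finiteness results for Teichm\"uller curves in Prym loci}, arXiv:1704.03210.

\bibitem[LN14]{LN14} E.~Lanneau and D.-M.~Nguyen, \emph{Teichm\"uller curves generated by Weierstrass Prym eigenforms in genus three and genus four}, J. Topol. \textbf{7} (2014), 475--522.

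\bibitem[LN18]{LN18} E.~Lanneau and D.-M.~Nguyen, \emph{Weierstrass Prym eigenforms in genus four}, arXiv:1802.04879.

\bibitem[Mas75]{Mas} D.~Masser, \emph{Elliptic functions and transcendence}, Lecture Notes in Math. \textbf{437}, Springer, 1975.

\bibitem[McM06a]{McMa} C.~T.~McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J. \textbf{133} (2006), 569--590.

\bibitem[McM06b]{McMb} C.~T.~McMullen, \emph{Teichm\"uller curves in genus two: torsion divisors and ratios of sines}, Invent. Math. \textbf{165} (2006), 651--672.

\bibitem[M\"ol06a]{Mo06a} M.~M\"oller, \emph{Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. \textbf{19} (2006), 327--344.

\bibitem[M\"ol06b]{Mo06b} M.~M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. \textbf{165} (2006), 633--649.

\bibitem[M\"ol14]{Mo14} M.~M\"oller, \emph{Prym covers, theta functions and Kobayashi curves in Hilbert modular surfaces}, Amer. J. Math. \textbf{136} (2014), 995--1021.

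\bibitem[Muk14]{Muk} R.~E.~Mukamel, \emph{Orbifold points on Teichm\"uller curves and Jacobians with complex multiplication}, Geom. Topol. \textbf{18} (2014), 779--829.

\bibitem[Shi71]{Shi} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[Sil94]{Sil} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem[TZ15]{TZ3} D.~Torres-Teigell and J.~Zachhuber, \emph{Orbifold points on Prym-Teichm\"uller curves in genus three}, arXiv:1502.05381.

\bibitem[TZ16]{TZ} D.~Torres-Teigell and J.~Zachhuber, \emph{Orbifold points on Prym-Teichm\"uller curves in genus four}, arXiv:1609.00144.

\end{thebibliography}

\end{document}
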